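\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\inn}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title{On flows and the invariance of Block-G\"ottsche polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Itenberg-Mikhalkin theorem that the
Block-G\"ottsche count of planar tropical curves, in any genus and degree,
does not depend on the points. Linear algebra of flows on graphs replaces
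the classification of degenerate curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
How many plane curves of a given degree and genus pass through the
appropriate number of generic points? Over $\C$ the answer is the same for
all generic configurations. Over $\R$ it is not, although in genus $0$ the
signs of Welschinger \cite{W} repair this. The number of tropical curves also
varies with the points, and Mikhalkin \cite{Mik05} found the multiplicities
that turn it into the complex count or the signed real count. Block and
G\"ottsche \cite{BG} merged the two multiplicities into one Laurent
polynomial. Itenberg and Mikhalkin \cite{IM} then proved that the resulting
polynomial count is independent of the points.

The purpose of this paper is a simpler proof of that theorem. We describe a
curve not by the lengths of its edges, which must close up along every cycle,
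but by the lines containing the edges. The positions of these lines form a
flow on the graph, and the point conditions prescribe this flow on some of
the edges. In these coordinates the cycles of the curve cause no difficulty.

\subsection{Tropical curves in the plane}
Our graphs are finite and connected, and have unbounded edges called
{\em ends}. The {\em genus} of a graph $C$ is its first Betti number. If $C$
has genus $g$ and $\varkappa$ ends, we call $r(C)=\varkappa+g-1$ its
{\em rank}. This is the number of edges minus the number of vertices.

\begin{defn}[cf. \cite{Mik05}]
Let $C$ be a metric graph whose vertices have valence at least $3$ and whose
ends have infinite length. A {\em curve} is a continuous map $h:C\to\R^2$
with a constant derivative $u(E)\in\Z^2\setminus\{0\}$ along each oriented
edge $E$, such that the vectors of the edges leaving any vertex add up to
zero (the {\em balancing condition}). Curves are considered up to
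isomorphism.
\end{defn}

The {\em weight} $w(E)$ is the GCD of the coordinates of $u(E)$. The
{\em degree} of $h$ is the multiset of the vectors of its ends, oriented
outwards. A curve is {\em immersed} if no two edges leave a vertex in the
same direction. At a $3$-valent vertex this means that no two of the three
edges are parallel. An immersed curve is {\em simple} if it is $3$-valent, no
point of $\R^2$ has more than two preimages, and the image of each vertex has
only one.

\subsection{Degrees and generic configurations}
A {\em balanced collection} $\Delta$ is a finite multiset of non-zero integer
vectors that span $\R^2$ and have sum zero. It is {\em primitive} if all its
vectors are. We write $\varkappa(\Delta)$ for the number of vectors. Turned
through a right angle, they fit together into the boundary of a convex
lattice polygon $\Delta^*$, of which the vectors of $\Delta$ are outward
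normals. Let $\Delta^\circ$ be the interior of $\Delta^*$.

As in \cite{IM}, a configuration $\X=\{p_1,\dots,p_k\}\subset\R^2$ is
{\em generic} if the immersed curves through $\X$ whose degrees are balanced
collections satisfy two conditions.
\begin{itemize}
\item None of them has rank less than $k$.
\item Those of rank $k$ are simple, have no vertex on $\X$, and are finite in
number for each degree.
\end{itemize}
For $k=\varkappa(\Delta)+g-1$ we let $\S(g,\Delta,\X)$ be the set of immersed
curves of genus $g$ and degree $\Delta$ through $\X$.

\subsection{Known proofs of tropical invariance}
The proof in \cite{IM} moves the points and compares the curves on the two
sides of each wall. This plan is due to Gathmann and Markwig \cite{GM}, who
treated the complex multiplicity, and was applied to the real multiplicity in
\cite{IKS}. In positive genus it rests on \cite[Proposition 3.9]{GM}, which
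estimates the rank of the closing conditions and lists all combinatorial types
of codimension one, including an exceptional type with two $4$-valent
vertices. The list is then examined in \cite{IM}, with a separate argument
for each shape of the polygon dual to a $4$-valent vertex and for each
position of the points on the exceptional type. Recent work in positive genus,
such as \cite{SS}, relies on the same proposition. Bousseau \cite{Bou} gave a
different and much deeper explanation of the invariance, by logarithmic
Gromov-Witten theory.

We keep the plan of crossing walls, but we need no list. Flows show directly
that on a wall either a single marked point reaches a vertex, or some
$4$-valent vertices appear. We never ask how many of these there are or how
they are joined, since the count is a product over them, and one formula
handles every such vertex whether or not it has parallel edges. No outside
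result is used for the invariance. The correspondence theorems of \cite{Mik05}
are quoted, as in \cite{IM}, only to interpret the values at $y=\pm1$.

Several ingredients are known. The conservation of moments is Mikhalkin's
tropical Menelaus theorem \cite{Mik17}, and the homology of the graph is used
to study deformations in \cite{ShS} and \cite[Section 2.3]{MB}. For strings and
rigidity see \cite[Lemma 4.20]{Mik05} and \cite{GM2}. Identity \eqref{jacobi}
below is the signed form of the area computation in \cite{IM}. Its role as a
Jacobi identity is familiar for rational curves, see \cite{Ma}, \cite{LP} and
also \cite{Bl}.

\section{Multiplicities of simple tropical curves}

\subsection{Definitions}
We write $u\wedge v$ for the determinant of $u,v\in\R^2$, and for $m\in\Z$ we
put
$$[m]=\frac{y^{m/2}-y^{-m/2}}{y^{1/2}-y^{-1/2}}.$$
Then $[-m]=-[m]$, and for all integers $a,b,c$
\begin{equation}\label{jacobi}
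[a][b-c]+[b][c-a]+[c][a-b]=0.
\end{equation}
Indeed, with $f(n)=y^{n/2}+y^{-n/2}$ the numerator of the first term is
$f(a+b-c)-f(c+a-b)$, and the cyclic sum telescopes.

Let $V$ be a vertex of an immersed $3$-valent curve $h$, and let $E,E'$ be two
of its edges. Put $m(V)=|u(E)\wedge u(E')|$, and let $\inn(V)$ be the number
of lattice points inside the triangle formed by the three vectors at $V$.

\begin{defn}[\cite{Mik05}, \cite{BG}]
The {\em complex} and the {\em Block-G\"ottsche multiplicities} of $h$ are
$$\mu_\C(h)=\prod_V m(V),\qquad G_h=\prod_V[m(V)].$$
The {\em real multiplicity} $\mu_\R(h)$ is $\prod_V(-1)^{\inn(V)}$ if all
$m(V)$ are odd, and $0$ otherwise.
\end{defn}

As in \cite{IM}, Laurent polynomials may have half-integer exponents.

\subsection{The invariance theorem}

\begin{theorem}[Itenberg-Mikhalkin \cite{IM}]\label{main}
Take a balanced collection $\Delta$, an integer
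$0\le g\le\#(\Delta^\circ\cap\Z^2)$, and a generic configuration $\X$ of
$k=\varkappa(\Delta)+g-1$ points. Then
$$G(g,\Delta)=\sum_{h\in\S(g,\Delta,\X)}G_h$$
does not depend on $\X$. It is a Laurent polynomial with positive integer
coefficients, symmetric under $y\mapsto y^{-1}$.

Suppose that $\Delta$ is primitive. Then $G(g,\Delta)(1)$ is the number
$N^\C(g,\Delta)$ of irreducible complex curves with genus $g$ and Newton
polygon $\Delta^*$ through $k$ generic points of $(\C^\times)^2$. For some
generic configuration $\X^\R$ of $k$ points in $(\R^\times)^2$, the value
$G(g,\Delta)(-1)$ is the number $N^\R(g,\Delta,\X^\R)$ of such real curves
through $\X^\R$, counted with Welschinger's signs.
\end{theorem}

The proof occupies Section \ref{proof}.

\begin{exa}
For $(a,b,c)=(1,2,-1)$ identity \eqref{jacobi} reads $[3]+1=[2]^2$. This
accounts for the two ways, noted in \cite{IM}, in which rational cubics
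through eight points can be distributed: $8+[2]^2=9+[3]=y+10+y^{-1}$.
\end{exa}

\section{Proof of Theorem \ref{main}}\label{proof}

In \ref{flows} and \ref{cones} we write the count as a sum over convex cones
in $\R^{2k}$. In \ref{four} and \ref{walls} we show that this sum is constant
away from finitely many hyperplanes. The last two subsections match this with
the wording of the theorem.

\subsection{Flows}\label{flows}
A {\em flow} on a graph $C$ assigns a real number $\varphi(E)$ to each
oriented edge, so that reversing an edge changes the sign and the numbers on
the edges leaving any vertex add up to zero. Nothing is required at infinity.
As $C$ is connected and has an end, the equations at the vertices are
independent. So the flows form a vector space of dimension $r(C)$.

A {\em string} is an embedded cycle or an embedded path joining two ends.
Every string carries a unit flow. The support of a non-zero flow has no
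$1$-valent vertex, so it contains a string.

The {\em moment} of an oriented edge $E$ of a curve is $u(E)\wedge h(x)$,
where $x$ is any point of $E$. Taking $x$ at a vertex, we see from the
balancing condition that the moments form a flow.

\begin{lem}\label{basic}
Let $h:C\to\R^2$ be a curve of degree $\Delta$.
\begin{enumerate}
\item For every edge $E$ and every linear function $\lambda$ on $\R^2$ we have
$|\lambda(u(E))|\le\sum_{v\in\Delta}|\lambda(v)|$.
\item Any numbers with sum zero, placed on the edges leaving a vertex $V$,
extend to a flow on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\lambda(u(E))>0$, and let $t$ be a value that $\lambda\circ h$ takes
on $E$ but at no vertex. The edges entering $\{\lambda\circ h>t\}$ all have
$\lambda(u)>0$. By balancing, the sum of these numbers is the sum of
$\lambda(v)$ over the ends that go to infinity within this set.

(2) Suppose that a component of $C\setminus\{V\}$ has no end. Then it has a
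point $x$ whose image is farthest from $h(V)$. The vectors leaving $x$ add up
to zero, so one of them has non-negative scalar product with $h(x)-h(V)$ and
leads still farther, a contradiction. Hence each edge leaving $V$ starts a
path to infinity that never returns to $V$. Send each of the given numbers
along such a path.
\end{proof}

\subsection{The count as a sum over cones}\label{cones}
Fix $g$, $\Delta$ and $k$ as in the theorem. A {\em type} $\alpha$ consists of
the following data, up to isomorphism: a $3$-valent graph of genus $g$;
balanced integer vectors $u(E)$ of degree $\Delta$, no two of them parallel at
any vertex; and distinct {\em marked points} $x_1,\dots,x_k$ inside edges
$E_1,\dots,E_k$. We put $G_\alpha=\prod_V[m(V)]$. The marked points subdivide
the graph, and the bounded edges of the subdivision are called
{\em segments}.

Any flow $\varphi$ on $\alpha$ assigns to each edge $E$ the line
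$$L_E=\{p\in\R^2: u(E)\wedge p=\varphi(E)\}.$$
The three lines at a vertex $V$ are pairwise non-parallel and their equations
add up to zero. So they meet at a single point $h(V)$, which depends linearly
on $\varphi$.

We call $\alpha$ {\em rigid} if no non-zero flow vanishes on all of
$E_1,\dots,E_k$. Equivalently, every string contains a marked point, so that
the complement of the marked points consists of trees with at most one end
each.

Let $\alpha$ be rigid. The space of flows has dimension $k$, so for
{\em every} $\X=(p_1,\dots,p_k)\in\R^{2k}$ there is exactly one flow
$\varphi^\X$ with
\begin{equation}\label{conditions}
\varphi^\X(E_i)=u(E_i)\wedge p_i,\qquad i=1,\dots,k.
\end{equation}
The map $\X\mapsto\varphi^\X$ is linear, and every flow is in its image. Place
the vertices according to $\varphi^\X$ and put $h(x_i)=p_i$. If a segment $s$
runs from $P$ to $Q$ along an edge $E$, then $h(P),h(Q)\in L_E$. Hence
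$$h(Q)-h(P)=\ell_s(\X)\,u(E)$$
for a linear function $\ell_s$ on $\R^{2k}$, the {\em length} of $s$. The
moments of any curve of type $\alpha$ with $h(x_i)=p_i$ satisfy
\eqref{conditions}. So there is at most one such curve, and it exists exactly
when $\X$ lies in the open convex cone
$$K_\alpha=\{\X:\ell_s(\X)>0\text{ for all segments }s\}.$$

Let $\A$ be the set of rigid types with $K_\alpha\ne\emptyset$. It is finite
by Lemma \ref{basic}(1), cf. \cite[Proposition 2.1]{NS}. We define
$$N(\X)=\sum_{\alpha\in\A,\ \X\in K_\alpha}G_\alpha .$$
If $\X$ is in the closure of $K_\alpha$, then contracting the segments of
length zero gives a marked curve through $\X$, possibly not immersed. We call
it the {\em limit} of $\alpha$ at $\X$.

\subsection{Splitting a $4$-valent vertex}\label{four}
Let four edges leave a vertex with vectors $u_1,\dots,u_4$, and let
$\varphi_1,\dots,\varphi_4$ be the values of a flow on them, defining lines
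$L_1,\dots,L_4$. A {\em splitting} is a partition of the four edges into two
pairs, neither of which is a pair of parallel edges. We write it as
$\{i,j\},\{n,4\}$, where $(i,j,n)$ is a cyclic permutation of $(1,2,3)$. It
replaces the vertex by two vertices $P=L_i\cap L_j$ and $Q=L_n\cap L_4$,
joined by a new edge whose length $\ell$ is given by $Q-P=\ell\,(u_n+u_4)$.
Its {\em multiplicity} is $[\,|u_i\wedge u_j|\,]\,[\,|u_n\wedge u_4|\,]$. Put
$$D=(u_1\wedge u_2)\varphi_3+(u_2\wedge u_3)\varphi_1
+(u_3\wedge u_1)\varphi_2 .$$

\begin{lem}\label{half}
Every splitting satisfies
\begin{equation}\label{length}
(u_i\wedge u_j)(u_n\wedge u_4)\,\ell=D.
\end{equation}
If $D\neq0$, then the splittings with $\ell>0$ carry exactly half of the total
multiplicity of all splittings.
\end{lem}

\begin{proof}
Since $(u_1\wedge u_2)u_3+(u_2\wedge u_3)u_1+(u_3\wedge u_1)u_2=0$, moving the
origin does not change $D$. With the origin at $P$ we have
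$\varphi_i=\varphi_j=0$ and $\varphi_n=u_n\wedge Q=\ell\,u_n\wedge u_4$. This
gives \eqref{length}.

For $a=u_1\wedge u_2$, $b=u_2\wedge u_3$ and $c=u_3\wedge u_1$, the terms of
\eqref{jacobi} are the three products $[u_i\wedge u_j][u_n\wedge u_4]$. Such a
product is zero if the partition is not a splitting. Otherwise, by
\eqref{length}, it is the multiplicity times the sign of $D\ell$. So the
splittings with $\ell>0$ and those with $\ell<0$ have equal total
multiplicities.
\end{proof}

\subsection{Crossing a wall}\label{walls}
The {\em walls} are the finitely many hyperplanes $\{\ell_s=0\}\subset\R^{2k}$,
where $s$ is a segment of a type in $\A$.

\begin{prop}\label{constant}
The function $N$ is constant on the complement of the walls.
\end{prop}

\begin{proof}
It suffices to take a point $\X_0$ lying on just one wall $\Pi$, and to compare
$N$ at two nearby points $\X_+$ and $\X_-$ on opposite sides of $\Pi$. Only
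types with $\X_0\in\overline{K}_\alpha$ contribute. Fix such a type $\alpha$,
with limit $C_0$ at $\X_0$. We show that the types with limit $C_0$ together
contribute equally to $N(\X_+)$ and $N(\X_-)$.

Call a segment $s$ {\em short} if $\ell_s(\X_0)=0$. The lengths of the short
segments vanish on all of $\Pi$ and are positive on $K_\alpha$. So they are
positive multiples of one another.

\smallskip
{\em Case 1: a short segment $s$ joins a marked point $x_i$ to a vertex $V$.}
Sliding $p_i$ along the line of $E_i$ changes neither the flow nor the
vertices. In this way we can increase $\ell_s$ without increasing any other
length. Hence $s$ is the only short segment. The same holds for every type with
limit $C_0$, so all of them arise by pushing $x_i$ from $V$ into one of the
three edges at $V$.

The flows vanishing on the other $k-1$ marked edges form a line, which must be
spanned by the unit flow $z$ of a string. Pushing $x_i$ into an edge gives a
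rigid type exactly when this edge lies on the string. The string contains
$E_i$, so it contains one more edge $E'$ at $V$ and misses the third edge
$E''$. Let $\alpha'$ be the type with $x_i\in E'$, and let $s'$ be its segment
between $V$ and $x_i$.

For any $\X$ the flows $\varphi^\X$ of $\alpha$ and $\alpha'$ differ by a
multiple of $z$, so they agree on $E''$. Orient the three edges away from $V$.
Computing $u(E'')\wedge p_i-\varphi^\X(E'')=u(E'')\wedge(p_i-h(V))$ in both
types, we get
$$\ell_s\;u(E'')\wedge u(E_i)=\ell_{s'}\;u(E'')\wedge u(E').$$
By balancing, $\ell_{s'}=-\ell_s$. At $\X_0$ both types give the curve $C_0$,
so all their other lengths are positive near $\X_0$. Thus exactly one of
$\alpha,\alpha'$ contributes on each side of $\Pi$, and $G_\alpha=G_{\alpha'}$.

\smallskip
{\em Case 2: all short segments, if any, are unmarked edges.}
By rigidity they form a forest. Contracting a forest does not change the space
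of flows. Hence \eqref{conditions} determines a flow $\varphi^\X$ on $C_0$
itself, and every flow on $C_0$ is of this form.

Let $V$ be a vertex of $C_0$ of valence $d$. By Lemma \ref{basic}(2), the
values of $\varphi^\X$ on the edges leaving $V$ fill a space of dimension
$d-1$ as $\X$ runs over $\R^{2k}$. So they fill a space of dimension at least
$d-2$ as $\X$ runs over $\Pi$. But for $\X\in\Pi$ the short segments have
length zero, so the $d$ lines at $V$ have a common point $q\in\R^2$, and the
values are $u(E)\wedge q$. Therefore $d-2\le2$: every vertex of $C_0$ has
valence $3$ or $4$.

Thus each type with limit $C_0$ arises by choosing a splitting at every
$4$-valent vertex. Conversely, any such choice gives a rigid type, with the
same flow $\varphi^\X$ on the old edges, and its old segments have positive
length near $\X_0$. It contributes at $\X_\pm$ exactly when all its new edges
have positive length there. Different choices give different types, because
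the marked curve $C_0$ has no non-trivial automorphism. (An automorphism
preserves the two directions at each $x_i$, so on each tree of
$C_0\setminus\{x_1,\dots,x_k\}$ it fixes all leaves but possibly one, and is
the identity.)

By \eqref{length}, the length of a new edge depends only on $\X$ and on the
splitting chosen at its own vertex. So the contribution at $\X_\pm$ is a
product over the vertices of $C_0$. A $3$-valent vertex gives the factor
$[m(V)]$. A $4$-valent vertex gives the total multiplicity of its splittings
with $\ell(\X_\pm)>0$. Here $D\ne0$, since $D$ is a non-zero multiple of the
length of a short segment of $\alpha$. By Lemma \ref{half} this factor is the
same for $\X_+$ and $\X_-$.
\end{proof}

\subsection{Generic configurations}\label{gen}
The definition of genericity does not mention non-immersed curves or double
points. The next lemma records that they do not interfere. Its second part is
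contained in \cite[Lemma 4.20]{Mik05}; we include a proof to stay independent
of conventions.

\begin{lem}\label{generic}
Let $\X$ be generic.
\begin{enumerate}
\item A curve through $\X$ of rank at most $k$, not contained in a line, has
rank $k$, is simple, and has no vertex on $\X$.
\item On a curve $h\in\S(g,\Delta,\X)$ each $p_i$ has only one preimage $x_i$,
and marking these preimages gives a rigid type.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The degree spans $\R^2$ by Lemma \ref{basic}(1), so it is enough to show
that the curve is immersed. We fold it, as in \cite{St}. Subdivide it at all
preimages of images of vertices. Two edges leaving a vertex in the same
direction now have the same image. Glue them, adding their vectors, and repeat
for as long as possible. After erasing $2$-valent vertices we get an immersed
curve through $\X$. Each gluing either lowers the rank, or keeps it and merges
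two distinct vertices. By genericity only the second kind occurs, and the final
curve is $3$-valent. But a last gluing would merge vertices of valences
$d,d'\ge2$ into one of valence $d+d'-1$. This forces $d=d'=2$, and then the two
remaining edges could be glued as well. So there was nothing to glue.

(2) Mark any preimages $x_i$. If the type were not rigid, we could add to the
moments of $h$ small multiples of a non-zero flow vanishing on the marked
edges. This would give infinitely many curves in $\S(g,\Delta,\X)$. So the type
is rigid, and the complement of the $x_i$ consists of
$k+1-g=\varkappa(\Delta)$ trees with exactly one end each.

Suppose that $p_1$ has a second preimage $x_1'$. Removing it too leaves exactly
one bounded component $T$. This is a tree with one leaf at $x_1'$ and, by
symmetry, one at $x_1$. In the closure $\overline T\subset C$ join these two
transversal branches into a $3$-valent vertex by attaching an end, and prolong
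the other $1$-valent points to infinity. Each $x_j\in\overline T$ with $j>1$
adds an end or a cycle to $T$, and $x_1$ adds both. So the rank of the new
curve is the number of $j$ with $x_j\in\overline T$. Each remaining $p_j$ can be
reached at the cost of one more end: far along some end, at a point from which
$p_j$ is seen in a rational direction, split that end in two. We obtain a curve
of rank $k$ through $\X$ with a vertex at $p_1$, contrary to (1).
\end{proof}

\subsection{End of the proof}
Let $\X$ be generic. By Lemma \ref{generic}(2), the curves in $\S(g,\Delta,\X)$
correspond bijectively to the types $\alpha\in\A$ with $\X\in K_\alpha$. So the
sum in the theorem is $N(\X)$. Moreover, $\X$ is not on the boundary of any
$K_\alpha$. Otherwise the limit would have smaller genus, a vertex of valence
above $3$, or a vertex on $\X$, contrary to Lemma \ref{generic}(1). Hence $N$
is constant near $\X$, and $N(\X)$ is the constant of Proposition
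\ref{constant}. This proves the invariance.

For $m>0$ the polynomial $[m]$ is symmetric and has positive integer
coefficients, and these properties pass to $G(g,\Delta)$. Let us also note that
$G(g,\Delta)\ne0$. Choose $g$ lattice points in $\Delta^\circ$, together with
lattice points cutting $\partial\Delta^*$ into the turned vectors of $\Delta$.
A generic small perturbation of a strictly convex function induces a
triangulation of $\Delta^*$ with exactly these vertices. The dual tropical
curve is embedded and $3$-valent, of genus $g$ and degree $\Delta$. Some $k$ of
its edges give coordinates on its space of flows, and marking them yields a
type in $\A$.

Finally, let $\Delta$ be primitive. Theorems 1 and 6 of \cite{Mik05} state that,
for points $\X$ in tropically general position,
$$\sum_{h\in\S(g,\Delta,\X)}\mu_\C(h)=N^\C(g,\Delta),\qquad
\sum_{h\in\S(g,\Delta,\X)}\mu_\R(h)=N^\R(g,\Delta,\X^\R)$$
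with a suitable generic $\X^\R$. Clearly $G_h(1)=\mu_\C(h)$. Pick's formula
gives $m(V)-1=2\inn(V)+\sum_{E\ni V}(w(E)-1)$. As the ends have weight $1$,
$$\sum_V\frac{m(V)-1}2=\sum_V\inn(V)+\sum_{E\text{ bounded}}(w(E)-1).$$
In particular the exponents of $G_h$ are integers. At $y^{1/2}=\sqrt{-1}$ the
value of $[m]$ is $0$ for even $m$ and $(-1)^{(m-1)/2}$ for odd $m$. If all
$m(V)$ are odd, then so are all the weights, and the last sum is even. Hence
$G_h(-1)=\mu_\R(h)$, which completes the proof of Theorem \ref{main}. \qed

\end{document}
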